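\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Images of remainders of the Hilbert space]{Images of remainders of the Hilbert space and transfinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Pol and R.~Pol proved that in a non-one-point closed image $L$ of a remainder of $l_2$, the transfinite dimension of compact sets is either not always defined or unbounded. We show that every nonempty open set in $L$ contains a closed subset of $L$ which is again a remainder of $l_2$. We also show that their alternative holds in every closed set separating $L$, even if the map is only continuous with completely metrizable fibers. The first case of the alternative cannot be removed: there is a remainder of $l_2$ in which all compacta of positive dimension are strongly infinite-dimensional, and every remainder of $l_2$ maps perfectly onto one without three-dimensional compact subsets.
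\end{abstract}

\maketitle

\section{Introduction}

Except in 7.1, spaces are separable and metrizable. Maps are continuous and $I=[0,1]$. By a remainder of a space $X$ we mean a copy of $Z\setminus X$, where $Z$ is a compactum containing $X$ as a dense subspace.

The best known remainder of the Hilbert space $l_2$ is the union $K_\omega=\bigcup_n I^n$ of the cubes $I^n\times\{0\}\subset I^{\bbN}$, cf.\ \cite{BP}. Engelking and R.~Pol \cite{EP} showed that the transfinite dimension $\ind$ is undefined for all closed images of $K_\omega$ with more than one point. E.~Pol and R.~Pol \cite[Theorem 1.1]{PP} proved that every non-one-point closed image $L$ of any remainder of $l_2$ has the following property:
\begin{itemize}
\item[$(*)$] $L$ contains a compactum for which $\ind$ is undefined, or the values of $\ind$ on compacta in $L$ are unbounded in $\omega_1$.
\end{itemize}
They noted a counterpart for the transfinite dimension $\dim$ in \cite[5.2]{PP}. To our knowledge these are the strongest earlier results on the subject.

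We strengthen their theorem in two directions. The first one replaces the statement about dimension by a structural one.

\begin{thm}
Let $L$ be a non-one-point image of a remainder of $l_2$ under a closed map. Then every nonempty open set in $L$ contains a closed subset of $L$ which is a remainder of $l_2$. More generally, for each completely metrizable $X$, it contains a closed subset of $L$ which is a remainder of $X$.
\end{thm}

Thus any property shared by all remainders of $l_2$, and passing from a closed subspace to the whole space, holds for all such $L$. The second direction dispenses with closedness of the map, and finds the compacta inside a prescribed separating set.

\begin{thm}
Let $f$ be a continuous map of a remainder $K$ of $l_2$ onto $L$. Let $P$ be a closed set separating $L$ such that $f^{-1}(y)$ is completely metrizable for each $y\in P$. Then for every $\alpha<\omega_1$ there is a compact set $B\subset f^{-1}(P)$ such that $\ind f(B)$ is undefined or greater than $\alpha$. In particular, $P$ has property $(*)$.
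\end{thm}

Non-constant closed maps of $K$ have compact fibers, so this contains the theorem of \cite{PP}. It also extends that theorem to non-metrizable closed images, see 7.1.

One would most like to delete the first case from $(*)$, that is, to find in each such $L$ compacta whose transfinite dimension is defined and arbitrarily high. Remainders of $l_2$ without $2$-cells were constructed by Henderson and Walsh \cite{HW}, and without arcs by van Mill \cite{vM}, but the absence of cells does not decide this question. We show that the answer is negative, in the strongest possible form.

\begin{thm}
There is a remainder of $l_2$ in which every compact set of positive dimension is strongly infinite-dimensional. In particular, each of its compact subsets which has transfinite dimension is at most zero-dimensional.
\end{thm}

Nor does it help to start from a regular remainder, such as $K_\omega$.

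\begin{thm}
Every remainder of $l_2$ has a perfect map onto a remainder $L$ of $l_2$ which contains no three-dimensional compactum. In particular, each compact subset of $L$ for which $\ind$ is defined is at most two-dimensional.
\end{thm}

The proofs of Theorems 1.1 and 1.2 begin with a reduction from \cite{PP}. The first continues with an approximation argument modelled on Toru\'nczyk's \cite{T}. The second combines the descriptive argument of \cite{PP} with a selection theorem of Uspenskij \cite{U}. Theorem 1.3 rests on hereditarily infinite-dimensional compacta \cite{He}, \cite{RSW} and a homological construction. Theorem 1.4 uses Bing's partitions \cite{Bi} and an idea of Kelley \cite{Ke}. We do not know whether ``two'' can be replaced by ``one'' in Theorem 1.4, see 7.3.

\section{Some background}

We put $J=[-1,1]$ and $Q=J^{\bbN}$. Metrics are denoted by $d$. A map is one-to-one over a set $A$ if each point of $A$ has exactly one preimage. A family has order $\le k$ if no point belongs to more than $k$ of its members.

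\subsection{Dimension.}
The following facts can be found in \cite{E2}. A compactum is strongly infinite-dimensional if it has a sequence of pairs of disjoint closed sets such that any partitions between these pairs have a common point. A compactum containing a strongly infinite-dimensional one is itself strongly infinite-dimensional. A compactum for which $\ind$ is defined is countable-dimensional, hence it has property $C$ and is not strongly infinite-dimensional. If $\ind X=\alpha$ and $\beta<\alpha$, then $\ind F=\beta$ for some closed $F\subset X$.

We also use the observation from \cite[2.1]{PP} that if $F\subset X$ is closed, $\ind F\le\alpha$ with $\alpha\ge0$, and $X\setminus F$ is countable, then $\ind X\le\alpha$.

\subsection{Analytic collections.}
Let $F(E)$ be the space of closed subsets of $E$ with the Effros Borel structure. By a result of R.~Pol, $\{A\in F(Q):\ind A\le\alpha\}$ is analytic for each $\alpha<\omega_1$, cf.\ \cite[Section 3]{PP}. The next statement is contained in \cite[Proposition 2.1]{PP}.

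\begin{prop}\label{hur}
Let $p$ map a completely metrizable space $E$ onto a space which is not $\sigma$-compact. If an analytic collection $\mathscr A\subset F(E)$ contains all closed discrete subsets of $E$, then some member of $\mathscr A$ contains a fiber of $p$.
\end{prop}

\subsection{Maps of remainders of $l_2$.}
Each closed map of a remainder of $l_2$ onto a non-one-point space is perfect \cite[2.3]{PP}. The spaces $l_1$, $\bbR^{\bbN}$, $[0,\infty)^{\bbN}$, and the complements of $\sigma$-compact sets in $l_2$, are homeomorphic to $l_2$, see \cite{BP}.

The following device comes from \cite[Section 3]{PP}. Let $Z$ be a compactification of $\bbR^{\bbN}$, let $K=Z\setminus\bbR^{\bbN}$ and $f:K\to Q$. Extend $f$ to $\tilde f:G\to Q$, where $G$ is a $G_\delta$-set in $Z$. Write $Z\setminus G$ as an increasing union of compact sets $Z_n\subset\bbR^{\bbN}$, and let $c_n$ exceed the $n$th coordinates of all points of $Z_n$. Then for every $m$ the closure in $Z$ of
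\[
E_m=\bbR^m\times\prod_{n>m}[c_n,\infty)
\]
is contained in $G$. Note also that each nonempty open set in $Z$ contains, for all large $m$, a set $\{a\}\times\prod_{n>m}\bbR$ with $a\in\bbR^m$.

\subsection{Selections.}
Uspenskij \cite{U} proved that a set-valued map with open graph and nonempty contractible values, defined on a paracompact space with property $C$, has a continuous selection.

\subsection{Filtrations.}
A filtration of a compactum $X$ is a finite sequence of closed sets $\emptyset=X_0\subset\dots\subset X_\ell=X$. Its strata are the sets $X_s\setminus X_{s-1}$. Every locally closed set is a stratum of some filtration. Two filtrations $(X_s)$ and $(X'_t)$ have a common refinement, formed by the sets $X_{s-1}\cup(X_s\cap X'_t)$ in the lexicographic order. Its strata are the intersections of the given strata.

\subsection{Two homological tools.}
Homology is singular, with integer coefficients. First we recall the transfer of Dold \cite{Do}. Let $g:B\times J^N\to\bbR^N$ satisfy $v_lg_l(b,v)>0$ whenever $|v_l|=1$, and let $O$ be an open neighbourhood of $T=g^{-1}(0)$ in $B\times J^N$. Define $\tau:H_k(B)\to H_k(O)$ as the composition
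\begin{multline*}
H_k(B)\to H_{k+N}(B\times J^N,B\times\partial J^N)\to H_{k+N}(B\times J^N,(B\times J^N)\setminus T)\\
\cong H_{k+N}(O,O\setminus T)\to H_k(O).
\end{multline*}
Here the first arrow is the product with the fundamental class of $J^N$. The last one is the cap product with the pull-back by $g$ of a generator of $H^N(\bbR^N,\bbR^N\setminus\{0\})$. The homomorphism $\tau$ is natural with respect to inclusions of subspaces of $B$. Followed by the projection $O\to B$, it gives the identity up to sign. Indeed, as a map of $(B\times J^N,B\times\partial J^N)$ to $(\bbR^N,\bbR^N\setminus\{0\})$, $g$ is linearly homotopic to the projection onto $J^N$.

The second tool is a form of the eventual Hurewicz theorem, cf.\ \cite{F}.

\begin{lem}\label{ev}
Let $k\ge1$, $a=2^k-1$, and let $Y_0\subset\dots\subset Y_a$ be path-connected spaces such that each inclusion is trivial on $\pi_1$ and on reduced homology. Then every map of an at most $k$-dimensional CW-complex $L_0$ into $Y_0$ is null-homotopic in $Y_a$.
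\end{lem}

\begin{proof}
The case $k=1$ is clear. Let $k\ge2$ and $b=2^{k-1}-1$. Attach to $L_0$ the cone over its $(k-1)$-skeleton. The result $L_1$ is homotopy equivalent to a wedge of $k$-spheres, and by induction our map extends to $L_1\to Y_b$. Extend it further to a weak equivalence $L_2\to Y_{b+1}$, where $L_2\supset L_1$ is a CW-complex. Then $H_k(L_1)\to H_k(L_2)$ is zero. Let $L_3$ be $L_2$ with the cone over its $(k-1)$-skeleton attached. By induction again, the map extends to $L_3\to Y_{2b+1}=Y_a$. As $L_3$ is $(k-1)$-connected, the inclusion $L_1\subset L_3$ is null-homotopic by the Hurewicz theorem.
\end{proof}

\section{Proof of Theorem 1.1}

The main point is that a perfect image of the Hilbert space is universal for closed embeddings.

\begin{prop}\label{emb}
If $h:l_1\to T$ is perfect and $X$ is completely metrizable, then there is $e:X\to l_1$ such that $h\circ e$ is a closed embedding.
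\end{prop}

\begin{proof}
Fix a complete metric on $X$. A gauge is a $1$-Lipschitz function $\eta:l_1\to(0,1]$. A map $e':X\to l_1$ is $\eta$-close to $e$ if $\|e'(x)-e(x)\|\le\eta(e(x))$ for all $x$. Call $e$ $\eps$-fine if $T$ is covered by open sets $V$ with $\diam(he)^{-1}(V)\le\eps$. We first show that
\begin{enumerate}
\item[(1)] for all $e$, $\eta$ and $\eps>0$, some $\eps$-fine map is $\eta$-close to $e$.
\end{enumerate}

Take a countable star-finite cover of $X$ by nonempty open sets $U_i$ with $\diam U_i\le\eps$ and $\diam e(U_i)\le\frac1{10}\inf\eta(e(U_i))$. Let $N$ be its nerve, which is locally finite, and let $\kappa:X\to N$ be a canonical map. Pick $x_i\in U_i$, put $r_i=\eta(e(x_i))/10$, and choose finitely supported $a_i\in l_1$ with $\|a_i-e(x_i)\|\le r_i$. Choose distinct $n_i\in\bbN$ such that $n_i$ is outside the support of $a_j$ whenever $U_i\cap U_j\neq\emptyset$. Let $b_i$ be the $n_i$th unit vector. For $p\in N$ with barycentric coordinates $p_i$, set
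\[
r(p)=\sum_ip_ir_i,\qquad g_0(p)=\sum_ip_i(a_i+2r_ib_i).
\]
Let $\mathscr G$ be the set of maps $g:N\to l_1$ with $\|g(p)-g_0(p)\|\le r(p)$ for all $p$. It is completely metrizable in the compact-open topology.

Let $g\in\mathscr G$, $p\in N$, and let $x$ belong to all $U_i$ with $p_i>0$. Then $9r(p)\le\eta(e(x))\le11r(p)$ and $\|g(p)-e(x)\|\le5r(p)$. Hence $g\kappa$ is $\eta$-close to $e$, and $\eta(g(p))\le16r(p)$. It follows that
\[
\sum_{p_i>0}|g(p)_{n_i}|\ge2r(p)-r(p)\ge\eta(g(p))/16 .
\]
If $p$ tends to infinity in $N$, so do the indices $n_i$ in this sum. Since $\eta$ is continuous and positive, $g(p)$ cannot then converge in $l_1$. Thus $g$ is perfect, and so is $hg$.

Let $\sigma,\sigma'$ be disjoint closed simplices of $N$. The set of $g\in\mathscr G$ with $hg(\sigma)\cap hg(\sigma')=\emptyset$ is open. To see that it is dense, first replace a given $g$ by $(1-s)g+sg_0$ with a small $s>0$. Then add $\lambda v$, where $\lambda:N\to I$ has compact support, $\lambda=1$ on $\sigma$, $\lambda=0$ on $\sigma'$, and $v$ is a short vector outside the compact set $h^{-1}hg(\sigma')-g(\sigma)$.

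By the Baire theorem, some $g\in\mathscr G$ has this property for all disjoint pairs. The compact sets $hg(\sigma)$ form a locally finite family, so each $y\in T$ has a neighbourhood $V$ meeting only those which contain $y$. If $x,x'\in(hg\kappa)^{-1}(V)$, the carriers of $\kappa(x)$ and $\kappa(x')$ therefore have a common vertex, and $x,x'$ lie in one $U_i$. So $g\kappa$ is $\eps$-fine, which proves (1).

Next,
\begin{enumerate}
\item[(2)] if $e$ is $\eps$-fine, then for some gauge $\eta$ all maps $\eta$-close to $e$ are $\eps$-fine.
\end{enumerate}
Indeed, let $\mathscr V$ be an open star-refinement of the cover of $T$ witnessing that $e$ is $\eps$-fine. One can take
\[
\eta(a)=\tfrac12\min\{1,\sup_{V\in\mathscr V}\dist(a,l_1\setminus h^{-1}(V))\}.
\]

Now choose inductively $\frac1n$-fine maps $e_n$, and gauges $\eta_n$ as in (2), so that $\eta_{n+1}\le\eta_n/3$ and $e_{n+1}$ is $\frac12\eta_n$-close to $e_n$. Then $\eta_{n+1}(e_{n+1}(x))\le\frac12\eta_n(e_n(x))$. Hence $(e_n)$ converges uniformly to a map $e$ which is $\eta_n$-close to $e_n$, and so $\frac1n$-fine, for each $n$. If $(he(x_k))$ converges, then $(x_k)$ is a Cauchy sequence. Thus $he$ is a closed embedding.
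\end{proof}

To prove the theorem, let $f:K\to L\subset Q$ be a closed surjection and let $W\subset L$ be open and nonempty. By 2.3, $f$ is perfect, and we can choose a set $E=\{a\}\times\prod_{n>m}[c_n,\infty)$ whose closure in $Z$ satisfies
\begin{enumerate}
\item[(3)] $\overline E\subset G$ and $M=\overline E\setminus E=\overline E\cap K\subset f^{-1}(W)$.
\end{enumerate}
Since $E$ is nowhere locally compact, $M$ is dense in $\overline E$. As $f|M$ is perfect, $T=\tilde f(E)$ is disjoint from $f(M)$, cf.\ \cite[Lemma 3.7.4]{E1}. Therefore $\tilde f|E:E\to T$ is perfect. Since $E$ is homeomorphic to $l_1$, Proposition \ref{emb} gives a copy $X'$ of $X$ which is closed in $T$. Its closure in the compactum $\tilde f(\overline E)=T\cup f(M)$ satisfies
\[
\overline{X'}\setminus X'=\overline{X'}\cap f(M).
\]
This remainder of $X$ is closed in $f(M)$, hence in $L$, and it lies in $W$ by (3). \qed

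\section{Proof of Theorem 1.2}

There is a map $L\to J$ which vanishes exactly on $P$ and takes values of both signs. Using it as the first coordinate, embed $L$ in $Q$. Then $P=L\cap Q_0$, where $Q_0=\{y\in Q:y_1=0\}$.

In the notation of 2.3, let $E=E_m$, and let $p$ be the projection of $E$ onto the product of the factors $[c_n,\infty)$ with even $n>m$. This product is not $\sigma$-compact, and the fibers of $p$ are closed copies of $l_2$. By the last remark in 2.3, we can take $m$ so large that
\begin{enumerate}
\item[(1)] on each fiber of $p$, the first coordinate of $\tilde f$ takes values of both signs.
\end{enumerate}

Suppose that $\ind f(B)\le\alpha$ for all compact $B\subset f^{-1}(P)$. Following \cite{PP}, consider
\[
\mathscr A=\{A\in F(E):\ind(\tilde f(\overline A)\cap Q_0)\le\alpha\},
\]
with closures taken in $Z$. The map $A\mapsto\tilde f(\overline A)\cap Q_0$ is Borel, so $\mathscr A$ is analytic by 2.2. If $D\subset E$ is closed and discrete, then $B=(\overline D\setminus D)\cap f^{-1}(P)$ is compact, and $\tilde f(\overline D)\cap Q_0$ is the union of $f(B)$ and a countable set. Hence $D\in\mathscr A$ by 2.1. Proposition \ref{hur} now gives a fiber $C$ of $p$ such that
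\begin{enumerate}
\item[(2)] the compactum $T=\tilde f(\overline C)\cap Q_0$ is countable-dimensional.
\end{enumerate}

Put $h=\tilde f|C$. For $y\in T$ the set $f^{-1}(y)$, possibly empty, is a $G_\delta$-set in $Z$. Therefore
\begin{enumerate}
\item[(3)] $h^{-1}(y)=(\tilde f^{-1}(y)\cap\overline C)\setminus f^{-1}(y)$ is $\sigma$-compact for $y\in T$.
\end{enumerate}

Identify $C$ with $l_2$, and use (1) to pick $a,b\in l_2$ with $h_1(a)<0<h_1(b)$. Let $\Pi$ be the convex set of paths $I\to l_2$ from $a$ to $b$, with the uniform metric. For $y\in T$ let $\Phi(y)\subset\Pi$ consist of the paths missing $h^{-1}(y)$. The graph of $\Phi$ is open. By (3), $l_2\setminus h^{-1}(y)$ is homeomorphic to $l_2$, and it contains $a$ and $b$. So $\Phi(y)$ is nonempty and contractible. By (2) and 2.4, $\Phi$ has a continuous selection. Extend it to a map $y\mapsto\gamma_y$ of $Q$ into $\Pi$.

Let $\rho:\bbR\to I$ be the nearest point retraction. The map
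\[
(y,s)\mapsto\bigl(h(\gamma_y(s)),\ \rho(s-h_1(\gamma_y(s)))\bigr)
\]
of $Q\times I$ into itself has a fixed point $(y,s)$. The choice of $a$ and $b$ excludes $s=0$ and $s=1$. Hence $h_1(\gamma_y(s))=0$, and $y=h(\gamma_y(s))\in T$. But for $y\in T$ the path $\gamma_y$ misses $h^{-1}(y)$, a contradiction. \qed

\section{Proof of Theorem 1.3}

Call a compactum a \emph{Henderson compactum} if all its closed subsets of positive dimension are strongly infinite-dimensional. It is enough to check this for non-degenerate subcontinua. By the sum theorem, a compactum which is a countable union of Henderson compacta is a Henderson compactum.

We shall modify the compactification $I^{\bbN}$ of $I^{\bbN}\setminus K_\omega$ infinitely many times. Each modification inserts Henderson compacta into the remainder, in such a way that certain continua must meet them in sets of positive dimension.

\subsection{Cuts.}
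A \emph{cut} over a compactum $B$ is the set of common zeros of a sequence of maps $g_i:B\times Q\to J$ such that
\begin{enumerate}
\item[(1)] $w_ig_i(b,w)\ge0$ whenever $|w_i|=1$.
\end{enumerate}
By the Poincar\'e--Miranda theorem and compactness, a cut meets each set $\{b\}\times Q$. The next lemma is a version of the constructions in \cite{He} and \cite{RSW}.

\begin{lem}\label{cut}
Over each compactum $B$ there is a cut which is a Henderson compactum.
\end{lem}

\begin{proof}
Take maps $t_p:B\times Q\to I$, $p\in\bbN$, such that any two distinct points are sent to $0$ and $1$ by one of them. Split $\bbN$ into infinite sets $N_p$. Consider the systems $(g_i)_{i\in N_p}$ satisfying (1), with the product of the uniform topologies, and choose a dense sequence $(g^j_i)_{i\in N_p}$, $j=1,2,\dots$, among them. Let $\lambda_j:I\to I$ equal $1$ at $1/j$ and $0$ at $1/l$ for $l\ne j$. Define the cut by
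\[
g_i=\sum_j2^{-j}(\lambda_j\circ t_p)\,g^j_i,\qquad i\in N_p .
\]
Let $C$ be a non-degenerate continuum in this cut, and take $p$ with $t_p(C)=I$. Suppose that $C$ is not strongly infinite-dimensional. Then some partitions in $C$ between the faces $w_i=\pm1$, $i\in N_p$, have empty intersection. So some system indexed by $N_p$ has no common zero on $C$. This is an open condition, hence it holds for some $(g^j_i)_{i\in N_p}$. However, any point of $C$ at which $t_p=1/j$ is a common zero of that system.
\end{proof}

\subsection{The main construction.}

\begin{prop}\label{gate}
For each $n\ge1$ there are a compactum $X$, a Henderson compactum $R\subset I^n\times X$ and a map $\xi:I^n\times[0,\infty)\to X$ with the following property. Let $C$ be a continuum, and let $y:C\to I^n$ and $t:C\to[0,\infty]$ be maps, where $t$ is non-constant and takes the value $\infty$. Let $C^*$ be the set of limits of convergent sequences
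\[
\bigl(y(x_l),\xi(y(x_l),t(x_l))\bigr),\qquad x_l\in C,\quad t(x_l)<\infty,\quad t(x_l)\to\infty .
\]
Then $\dim(C^*\cap R)>0$.
\end{prop}

\begin{proof}
\emph{Step 1: the compactum $R$.} Let $a=2^n-1$ and $m=1+na$. Define convex compacta by $X_0=\{0\}$ and $X_{i+1}=X_i\times I\times J\times Q$. Identify $X_i$ with $X_i\times\{0\}\subset X_{i+1}$, and let $X=X_m$. We write points of $I^n\times X_{i+1}$ as $(y,x,s,v)$, where $v=(v_0,v_1,\dots)\in J\times Q$. The map
\[
\nu(y,x,s,v)=(y,x,s,sv)
\]
is an embedding on the set where $s>0$. For closed $A\subset I^n\times X_i$ put
\[
A^+=\{(y,x,s,v)\in I^n\times X_{i+1}:(y,x)\in A\text{ or }s=1\}.
\]
By Lemma \ref{cut} there is a Henderson compactum $T_i\subset I^n\times X_{i+1}$ which is a cut over $I^n\times X_i\times I\times J$. Let
\[
R_0=\emptyset,\qquad R_{i+1}=\nu(R_i^+\cap T_i),\qquad R=R_m .
\]
The part of $R_{i+1}$ where $s=0$ is $R_i$, and the rest embeds in $T_i$. So $R$ is a Henderson compactum.

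\emph{Step 2: avoiding a zero-dimensional set.} Fix a compact $D\subset R$ with $\dim D\le0$. We define compact sets $A_i\subset R_i\setminus D$, starting from $A_0=\emptyset$. Given $A_i$, note that $s>0$ on the compact set $A_i^+\cap\nu^{-1}(D)$, so this set is at most zero-dimensional. Hence there is $g_0:I^n\times X_{i+1}\to J$ which does not vanish on it and equals $v_0$ where $|v_0|=1$. The set $T_i'=T_i\cap g_0^{-1}(0)$ is a cut over $I^n\times X_i\times I$, with $J\times Q$ in the role of $Q$. Put
\[
A_{i+1}=\nu(A_i^+\cap T_i').
\]
Then $A_i\subset A_{i+1}\subset R_{i+1}\setminus D$. For $i\ge1$ all sections $A_i(y)=\{x\in X:(y,x)\in A_i\}$ are nonempty.

\emph{Step 3: homology of the sections.} We claim that for $y\in I^n$ and $1\le i<m$,
\begin{enumerate}
\item[(2)] each open neighbourhood $V$ of $A_{i+1}(y)$ in $X$ contains an open neighbourhood $U$ of $A_i(y)$ such that $\tilde H_*(U)\to\tilde H_*(V)$ is zero.
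\end{enumerate}
We omit $y$ from the notation. Let $g_0,g_1,\dots$ define $T_i'$. By compactness there are $N\in\bbN$, $\eta>0$ and an open neighbourhood $U_0$ of $A_i(y)$ in $X_i$, with $\overline{U_0}\subset V$, such that $\nu(b,v)\in V$ whenever
\[
b\in B=(U_0\times I)\cup(X_i\times\{1\})\quad\text{and}\quad|g_l(b,v)|\le\eta\text{ for }l<N .
\]
Regard $J^N$ as the set of $v$ with $v_l=0$ for $l\ge N$. The open set $O=(B\times J^N)\cap\nu^{-1}(V)$ contains all zeros of $(g_l+\eta v_l)_{l<N}$ in $B\times J^N$. Let $\tau:H_*(B)\to H_*(O)$ be the transfer from 2.6. Over $U_0\times\{0\}\subset B$, the map $\nu$ is the projection onto $U_0$. By naturality, the inclusion $U_0\subset V$ induces, up to sign, the composition
\[
H_*(U_0)\to H_*(B)\overset{\tau}{\to}H_*(O)\overset{\nu_*}{\to}H_*(V).
\]
Since $B$ is contractible, this is zero on reduced homology. To get (2), let $U$ be the product of $U_0$ and a small convex open neighbourhood of $0$ in the remaining factors of $X$.

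\emph{Step 4: from homology to maps.} As in \cite{DW}, we use an additional interval to dispose of the fundamental group. For open $U\subset X$ let
\[
\Sigma U=(U\times J)\cup(X\times(J\setminus\{0\})).
\]
This is the union of the contractible open sets $(U\times J)\cup(X\times(0,1])$ and $(U\times J)\cup(X\times[-1,0))$, which intersect in $U\times J$. So for nonempty $U$ the space $\Sigma U$ is path-connected, and $\tilde H_{k+1}(\Sigma U)\cong\tilde H_k(U)$ naturally. If $U$ is connected, $\Sigma U$ is simply connected. In (2), $U$ lies in one component of $V$. Hence $\Sigma U\subset\Sigma V$ is trivial on $\pi_1$ and on reduced homology. Applying (2) $a$ times, and then Lemma \ref{ev}, we get for $1\le i\le m-a$:
\begin{enumerate}
\item[(3)] each open neighbourhood $V$ of $A_{i+a}(y)$ contains an open neighbourhood $U$ of $A_i(y)$ such that all maps $S^k\to\Sigma U$, $k\le n$, are null-homotopic in $\Sigma V$.
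\end{enumerate}

Let $W\subset I^n\times X$ be open, with sections $W(y)$. A \emph{passage through $W$} over a set $H\subset I^n$ is a map $\gamma:H\times J\to X\times J$ with $\gamma(y,\pm1)=(0,\pm1)$ and $\gamma(\{y\}\times J)\subset\Sigma W(y)$ for $y\in H$. We show by induction on $k\le n$ that
\begin{enumerate}
\item[(4)] if $A_{1+ka}\subset W$, then there is a passage through $W$ over the $k$-skeleton of every sufficiently fine triangulation of $I^n$.
\end{enumerate}
For $k=0$ it suffices that the sections $W(y)$ are nonempty. Assume (4) for some $k<n$, put $i=1+ka$, and let $A_{i+a}\subset W$. For each $y$ choose open sets $U_y\subset V_y$ as in (3), and a closed neighbourhood $O_y$ of $y$, such that
\[
A_i(y')\subset U_y\subset V_y\subset W(y')\quad\text{for }y'\in O_y .
\]
Select finitely many points $y$ such that the interiors of the sets $O_y$ cover $I^n$. Let $W'$ be the complement of the union of the corresponding sets $O_y\times(X\setminus U_y)$. Then $W'$ is open and $A_i\subset W'\subset W$. For a sufficiently fine triangulation, there is a passage through $W'$ over the $k$-skeleton, and each $(k+1)$-simplex $\sigma$ lies in a selected $O_y$. This passage, together with the prescribed values on $\sigma\times\{\pm1\}$, maps the sphere $\partial(\sigma\times J)$ into $\Sigma U_y$. By (3) it extends to a map $\sigma\times J\to\Sigma V_y$. This proves (4).

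\emph{Step 5: the map $\xi$.} Fix a countable base of $I^n\times X$. Consider those finite unions of basic sets through which there is a passage over $I^n$. List them as $W_0,W_1,\dots$, each one infinitely often. This list does not depend on $D$. Let $(\xi_j,\theta_j):I^n\times J\to X\times J$ be a passage through $W_j$, and put
\[
\xi(y,t)=\xi_j(y,t-2j-1)\quad\text{for }2j\le t\le2j+2 .
\]

Let $C$, $y$, $t$ be as in the statement. The set $C^*$ is compact. Suppose that $D=C^*\cap R$ is at most zero-dimensional. The set $A_m$ from Step 2 is then disjoint from $C^*$. By (4), some $W$ in our list satisfies $\overline W\cap C^*=\emptyset$. Take any $j$ with $W_j=W$ and $2j>\min t$. Let $\rho:[-\infty,\infty]\to J$ be the monotone retraction. The function
\[
x\mapsto\theta_j\bigl(y(x),\rho(t(x)-2j-1)\bigr)
\]
takes both values $\pm1$ on $C$, so it vanishes at some $x_j$. Then $2j<t(x_j)<2j+2$ and $(y(x_j),\xi(y(x_j),t(x_j)))\in W$. There are infinitely many such $j$, so $\overline W$ meets $C^*$, a contradiction.
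\end{proof}

\subsection{Modifying a compactification.}

\begin{lem}\label{blow}
Let $E$ be dense in a compactum $Z$, and let $\{S_i\}$ be a countable disjoint family of finite-dimensional compact subsets of $Z\setminus E$. There are a map $\pi$ of a compactum $Z'$ onto $Z$, and Henderson compacta $H_i\subset\pi^{-1}(S_i)$, such that
\begin{enumerate}
\item[(a)] $\pi$ is one-to-one over $Z\setminus\bigcup_iS_i$, and $\pi^{-1}(E)$ is dense in $Z'$;
\item[(b)] $\pi^{-1}(S_i)\setminus H_i$ is locally finite-dimensional;
\item[(c)] if $C\subset Z'$ is a continuum and $\pi(C)$ meets both $S_i$ and $Z\setminus S_i$, then $\dim(C\cap H_i)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may omit the empty $S_i$. Fix $i$, choose $y_i:Z\to I^n$ injective on $S_i$, and take $X$, $R$, $\xi$ from Proposition \ref{gate} for this $n$. For $x\notin S_i$ let
\[
\zeta_i(x)=\bigl(y_i(x),\xi(y_i(x),1/\dist(x,S_i))\bigr)\in M=I^n\times X .
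\]
Embed $M$ in $I^{\bbN}$, let $\rho(u)=\min\{1,\dist(u,R)\}$, and define $\kappa_i:M\to I^{\bbN}$ by
\[
\kappa_i(u)=\bigl(\rho(u),(u_j\max\{0,1-j\rho(u)\})_{j\ge1}\bigr).
\]
Then $\kappa_i$ is one-to-one over $\kappa_i(R)$, and $\kappa_i(M)\setminus\kappa_i(R)$ is locally finite-dimensional.

Let $Z'$ be the closure of $\{(x,(\kappa_i\zeta_i(x))_i):x\in E\}$ in $Z\times\prod_iI^{\bbN}$, and let $\pi$ be the projection. If $(x,(z_i)_i)\in Z'$ and $x\notin S_i$, then $z_i=\kappa_i\zeta_i(x)$. This gives (a), and shows that $\pi^{-1}(S_i)$ embeds in $S_i\times\kappa_i(M)$. Let $H_i$ consist of the points of $\pi^{-1}(S_i)$ with $z_i\in\kappa_i(R)$. Then (b) holds.

Consider a point of $H_i$ over $x$, with $z_i=\kappa_i(u)$, $u\in R$. Then $u$ is a limit of points $\zeta_i(x_l)$ with $x_l\to x$. So the $I^n$-coordinate of $u$ is $y_i(x)$, and $u$ determines $x$. Thus $\kappa_i^{-1}(z_i)$ embeds $H_i$ in $R$, and $H_i$ is a Henderson compactum.

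For (c), apply Proposition \ref{gate} to $\pi(C)$, $y_i$ and $1/\dist(\cdot,S_i)$. Lifting sequences from $\pi(C)$ to $C$, we see that the image of $C\cap H_i$ under this embedding contains $\pi(C)^*\cap R$.
\end{proof}

\subsection{The inverse sequence.}
Let $Z_0=I^{\bbN}$ and $E=Z_0\setminus K_\omega$, a dense copy of $l_2$. We construct compactifications $Z_k$ of $E$, maps $\pi_k:Z_{k+1}\to Z_k$ extending the identity of $E$, and sets $F_k\subset Z_k\setminus E$, starting with $F_0=\emptyset$. Let $D_{n,k}$ be the preimage in $Z_k$ of $I^n\subset K_\omega$. We require that
\begin{enumerate}
\item[(5)] $F_k$ is a countable union of Henderson compacta, $\pi_k$ is one-to-one over $E\cup F_k$, and $\pi_k^{-1}(F_k)\subset F_{k+1}$;
\item[(6)] each $D_{n,k}$ has a filtration whose every stratum is either contained in $F_k$, or disjoint from $F_k$ and locally finite-dimensional.
\end{enumerate}

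Once $Z_l$ is defined, fix a countable base in it. By the usual bookkeeping, each pair consisting of a number $n$ and a basic set of some $Z_l$ is treated at some step $k\ge l$. At that step let $G_0$ be the set of points of $D_{n,k}$ which project into the closure of the basic set. If $G_0=\emptyset$, we change nothing. Otherwise (6) gives closed sets $G_0\subset G_1\subset\dots\subset G_\ell=D_{n,k}$ such that each $G_s\setminus G_{s-1}$ is of one of the two kinds in (6). For each $s$ of the second kind let
\[
S_{s,i}=\{x\in G_s:\dist(x,G_{s-1})=1/i\},\qquad i=1,2,\dots
\]
These are disjoint finite-dimensional compacta missing $E\cup F_k$. Lemma \ref{blow} gives $\pi_k:Z_{k+1}\to Z_k$ and compacta $H_{s,i}$. Put $F_{k+1}=\pi_k^{-1}(F_k)\cup\bigcup_{s,i}H_{s,i}$.

Clearly (5) holds. The set $S_s=\bigcup_iS_{s,i}$ is locally closed and is the topological sum of the $S_{s,i}$. So $\pi_k^{-1}(S_s)$ splits into two locally closed sets: $\bigcup_iH_{s,i}$, and the rest, which is locally finite-dimensional and disjoint from $F_{k+1}$. Over the complement of the finitely many sets $S_s$, the map $\pi_k$ is a homeomorphism. Hence (6) for $k+1$ follows by taking common refinements, cf.\ 2.5.

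The inverse limit $Z$ of the spaces $Z_k$ is a compactification of $E$. Its remainder $K$ is the union of the preimages $D_n$ of the cubes $I^n$. It remains to show that each non-degenerate continuum $C\subset D_n$ is strongly infinite-dimensional.

Let $C_k$ be the projection of $C$ to $Z_k$. Some $C_l$ is non-degenerate, so the closure of some basic set in $Z_l$ meets $C_l$ without containing it. Consider the step $k$ which treats $n$ and this set, and let $s$ be least with $C_k\subset G_s$. Then $s\ge1$, and $C_k$ meets both $G_{s-1}$ and $G_s\setminus G_{s-1}$. If $G_s\setminus G_{s-1}\subset F_k$, then $C_k\cap F_k$ contains a non-degenerate continuum. Otherwise $C_k$ meets some $S_{s,i}$, and by Lemma \ref{blow}(c), $C_{k+1}\cap F_{k+1}$ contains one. In both cases, by (5), this continuum is strongly infinite-dimensional and the projection from $Z$ is one-to-one over it. So $C$ contains a copy of it. \qed

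\section{Proof of Theorem 1.4}

Here we pass to quotients of a given compactification. We shall use the fact that a compactum $C$ has $\dim C\le2$ if and only if all maps from closed subsets of $C$ to $S^2$ extend over $C$.

\subsection{Quotients of Bing compacta.}
A Bing compactum is a compactum in which, of any two intersecting continua, one contains the other. By \cite{Bi}, any two disjoint closed sets in a compactum have a partition between them which is a Bing compactum. The next lemma is a quantitative form of an argument of Kelley \cite{Ke}, cf.\ also \cite{LS}.

\begin{lem}\label{kel}
Let $T$ be a Bing compactum and $\eps>0$. There are a map $q$ of $T$ onto a compactum $T'$, with fibers of diameter $<\eps$, and $\delta>0$, with the following property. If $r$ maps $T'$ into a compactum $Y$ with fibers of diameter $<\delta$, and $C\subset Y$ is compact with $\dim C\le3$, then $(rq)^{-1}(C)$ has a finite open cover of order $\le2$ and mesh $<\eps$.
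\end{lem}

\begin{proof}
Let $\mu$ be a Whitney map on the hyperspace of subcontinua of $T$. Take $t>0$ such that $\mu(A)\le t$ implies $\diam A<\eps$. The continua with $\mu\le t$ through a given point form a compact chain, which has a largest member. These largest members form an upper semicontinuous decomposition of $T$. Let $q$ be the quotient map.

The compact family $\mathscr W=\mu^{-1}(t)$ consists of fibers of $q$, so $q$ embeds $\mathscr W$ in $T'$. Choose $0<\rho<\eps/2$ with $\diam A>100\rho$ for all $A\in\mathscr W$. Being connected, no such $A$ is covered by $14$ closed balls of radius $2\rho$. Choose $\delta$ so that members of $\mathscr W$ whose images are at distance $<\delta$ are at Hausdorff distance $<\rho$.

Given $r$ and $C$, the set $r^{-1}(C)$ has a finite open cover of order $\le4$ and mesh $<\delta$. Map it canonically to the nerve, and pull back the open stars of the vertices of the barycentric subdivision. We get an open cover $\{V_\sigma\}$ of $r^{-1}(C)$ of mesh $<\delta$, indexed by the simplices of the nerve. Two of its members can meet only if one index is a face of the other.

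For each $\sigma$ for which this is possible, choose $A_\sigma\in\mathscr W$ with $q(A_\sigma)\in V_\sigma$. In order of increasing dimension, pick $x_\sigma\in A_\sigma$ at distance $>2\rho$ from the at most $14$ points chosen for the proper faces of $\sigma$. The sets
\[
O_\sigma=\{x\in q^{-1}(V_\sigma):d(x,x_\sigma)<\rho\}
\]
are open in $\tilde C=(rq)^{-1}(C)$, pairwise disjoint, and of diameter $<\eps$. Their union $O$ meets every member of $\mathscr W$ contained in $\tilde C$. A continuum with $\mu\ge t$ contains a member of $\mathscr W$, so all components of the compactum $\tilde C\setminus O$ have diameter $<\eps$. Hence $\tilde C\setminus O$ is covered by finitely many disjoint open sets of diameter $<\eps$. Together with the $O_\sigma$ they form the required cover.
\end{proof}

\subsection{Admissible relations.}
Let $X$ be a compactum. Call $N\subset X\times X$ \emph{admissible} if $X$ has a filtration such that, for each stratum $S$, $N$ contains a neighbourhood of the diagonal in $S\times S$. A map $r$ on $X$ is an \emph{$N$-map} if $r(x)=r(x')$ implies $(x,x')\in N$. By 2.5, finite intersections of admissible relations are admissible. Moreover,
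\begin{enumerate}
\item[(1)] each admissible $N$ contains $M\circ M$ for some closed, symmetric, admissible $M$.
\end{enumerate}
Indeed, on each stratum $S=X_s\setminus X_{s-1}$ take a $1$-Lipschitz function $\eta:S\to(0,1]$ with $\eta\le\dist(\cdot,X_{s-1})$, such that $(x,x')\in N$ whenever $x,x'\in S$ and $d(x,x')\le\eta(x)$. Let $M$ consist of the pairs in a common stratum with $d(x,x')\le\frac13\min\{\eta(x),\eta(x')\}$. Then $M\circ M\subset N$. The set $M$ is closed, since pairs approaching a lower stratum approach the diagonal.

\begin{lem}\label{step}
Let $G\subset D$ be nonempty closed sets in a compactum $X$, and let $N$ be admissible. There are a map $q$ of $X$ onto a compactum $X'$, with all non-degenerate fibers in $D$, and an admissible $N'\subset X'\times X'$, such that
\begin{enumerate}
\item[(a)] $(q\times q)^{-1}(N')\subset N$;
\item[(b)] if $r$ is an $N'$-map of $X'$ into a compactum, and $C\subset rq(D)$ is compact with $\dim C\le3$, then each map $C\cap rq(G)\to S^2$ extends over $C$.
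\end{enumerate}
\end{lem}

\begin{proof}
Let $(X_s)_{s\le\ell}$ witness that $N$ is admissible. Put $G_s=G\cup(D\cap X_s)$, so that $G_0=G$ and $G_\ell=D$. For $1\le s\le\ell$ and $i\ge1$ choose a relatively open $U_{s,i}\subset G_s$, whose boundary $T_{s,i}$ in $G_s$ is a Bing compactum, such that in $G_s$
\[
\{x:\dist(x,G_{s-1})\le\tfrac1{2i+1}\}\subset U_{s,i}\subset\overline{U_{s,i}}\subset\{x:\dist(x,G_{s-1})<\tfrac1{2i}\}.
\]
The sets $T_{s,i}$ are pairwise disjoint, and $T_{s,i}$ lies in the stratum $S=X_s\setminus X_{s-1}$. Take $0<\eps_{s,i}\le1/i$ such that pairs in $T_{s,i}$ at distance $<\eps_{s,i}$ lie in the interior of $N\cap(S\times S)$ relative to $S\times S$. Apply Lemma \ref{kel} to $T_{s,i}$ and $\eps_{s,i}$, obtaining $q_{s,i}$ and $\delta_{s,i}$. Let $q$ collapse the fibers of all the maps $q_{s,i}$. Since $\eps_{s,i}\to0$, this decomposition is upper semicontinuous.

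The relation $N_0'=\{(a,b):q^{-1}(a)\times q^{-1}(b)\subset N\}$ is admissible for the filtration $(q(X_s))$, because $q$ is perfect on each stratum. For $s\ge1$ let
\[
W_s=G_s\setminus\Bigl(G_{s-1}\cup\bigcup_iT_{s,i}\Bigr),
\]
an open subset of $G_s$ on which $q$ is an embedding. Let $N_s'$ consist of the pairs $(a,b)$ satisfying one of the following conditions:
\begin{itemize}
\item $a,b\in q(G_{s-1})$, or $a,b\notin q(G_s)$;
\item $a,b$ lie in the same set $q(T_{s,i})$, at distance $<\delta_{s,i}$ in the metric used in Lemma \ref{kel};
\item $a=q(x)$ and $b=q(x')$, where $x,x'\in W_s$ belong to exactly the same sets $U_{s,i}$, and $d(x,x')\le\dist(x,G_s\setminus W_s)$.
\end{itemize}
This relation is admissible for $q(G_{s-1})\subset q(G_s\setminus W_s)\subset q(G_s)\subset X'$. Put $N'=\bigcap_{s=0}^\ell N_s'$. Then (a) holds.

To check (b), let $C_s=C\cap rq(G_s)$. It suffices to extend a given map $g:C_{s-1}\to S^2$ over $C_s$. First extend $g$ over a closed neighbourhood $B$ of $C_{s-1}$ in $C_s$. Let $\psi=rq|G_s$ and $\tilde C=\psi^{-1}(C_s)$. Take $i$ so large that $\psi(\tilde C\cap U_{s,i})\subset B$, and that $g\psi$ sends subsets of $\psi^{-1}(B)$ of diameter $<1/i$ to sets of diameter $<1$. Write $U=U_{s,i}$ and $T=T_{s,i}$.

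By the definition of $N_s'$, the set $U$ is a union of fibers of $\psi$. So $V=C_s\cap\psi(U)$ is open in $C_s$, and $C_{s-1}\subset V\subset B$. By Lemma \ref{kel}, $\tilde C\cap T$ is covered by a finite family $\mathscr O$ of open subsets of $G_s$, of order $\le2$ and mesh $<1/i$. The sets
\[
O^\#=\{y\in C_s:\psi^{-1}(y)\subset O\},\qquad O\in\mathscr O,
\]
are open in $C_s$ and form a family of order $\le2$. Let $H$ be their union.

If points of $\tilde C\cap U$ converge to a point $x\in T$, then eventually they lie in $W_s$, and the fibers of $\psi$ through them shrink to $x$. So eventually their images lie in $H$. Consequently
\[
V\setminus H=\psi\bigl((\tilde C\cap U)\setminus\psi^{-1}(H)\bigr)
\]
is compact. Choose an open $\Omega\subset C_s$ with $C_{s-1}\cup(V\setminus H)\subset\Omega$ and $\overline\Omega\subset V$. Then $\Fr\Omega\subset H\cap B$. Thus $\Fr\Omega$ has an open cover of order $\le2$ whose members have $g$-images of diameter $<1$. It follows that $g|\Fr\Omega$ factors through a graph up to homotopy, so it is null-homotopic. By Borsuk's homotopy extension theorem it extends over $C_s\setminus\Omega$. Together with $g|\overline\Omega$ this gives the required extension.
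\end{proof}

\subsection{Passing to the limit.}
Let $Z$ be a compactification of $l_2$, and write $K=Z\setminus l_2$ as a union of compact sets $K_n$. Fix a countable base of $Z$. List as $(G_k,D_k)$, $k\ge0$, all pairs in which $D_k$ is one of the $K_n$, and $G_k$ is a nonempty intersection of $D_k$ with the closure of a finite union of basic sets. Let $B_k=\bigcup_{j<k}D_j$.

We define surjections $\varphi_k:Z\to Z_k$, with all non-degenerate fibers in $B_k$, and closed symmetric admissible relations $N_k$ on $Z_k$. Start with the identity and $N_0=Z\times Z$. Given $\varphi_k$ and $N_k$, let $N_k^*$ consist of those pairs in $N_k$ which either lie in $\varphi_k(B_k)\times\varphi_k(B_k)$, or have the form $(\varphi_k(z),\varphi_k(z'))$ with $z,z'\notin B_k$ and $d(z,z')<2^{-k}$. This relation is admissible. Apply Lemma \ref{step} to $\varphi_k(G_k)\subset\varphi_k(D_k)$ and $N_k^*$, obtaining $q$ and $N'$. Put $\varphi_{k+1}=q\varphi_k$, and use (1) to choose $N_{k+1}$ with $N_{k+1}\circ N_{k+1}\subset N'$.

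The relations $R_k=(\varphi_k\times\varphi_k)^{-1}(N_k)$ are closed, reflexive and symmetric, and $R_{k+1}\circ R_{k+1}\subset R_k$. So $\bigcap_kR_k$ is a closed equivalence relation. Let $\varphi:Z\to Y$ be its quotient map. Points identified by $\varphi_k$ are identified by all later $\varphi_j$, hence by $\varphi$. Thus
\begin{enumerate}
\item[(2)] $\varphi=r_k\varphi_k$, where $r_k$ is an $N_k^*$-map, $k=0,1,\dots$
\end{enumerate}
If $z\in l_2$ and $\varphi(z)=\varphi(z')$, then $d(z,z')<2^{-k}$ for all $k$, so $z=z'$. Therefore $Y$ is a compactification of $l_2$, and $\varphi$ maps $K$ perfectly onto its remainder $L$.

Let $C\subset\varphi(K_n)$ be compact with $\dim C\le3$, and let $g$ map a nonempty closed set $A\subset C$ to $S^2$. Extend $g$ over an open set $O\subset Y$, and choose $k$ with $D_k=K_n$ and $K_n\cap\varphi^{-1}(A)\subset G_k\subset\varphi^{-1}(O)$. By (2), Lemma \ref{step}(b) applies to $r_{k+1}$, so $g|C\cap\varphi(G_k)$ extends over $C$. Hence $\dim C\le2$. By the sum theorem, $L$ contains no three-dimensional compactum. The last assertion of the theorem follows from 2.1. \qed

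\section{Comments}

\subsection{Non-metrizable closed images.}
Let $f$ be a closed map of a remainder $K$ of $l_2$ onto an arbitrary topological space $L$ with more than one point. Then $(*)$ still holds, and is witnessed by metrizable compacta.

Indeed, $L$ is normal and has a countable network, so there is a continuous injection $j:L\to Q$. By La\v{s}nev's theorem \cite{La}, all but countably many fibers of $f$ are compact. Some closed set $P$ separating $j(L)$ misses the exceptional values. Theorem 1.2 applies to $jf$ and $P$, and $f(B)$ is homeomorphic to $jf(B)$ for each compact $B\subset K$.

\subsection{The scope of Theorems 1.1 and 1.2.}
Some condition on the fibers is needed in Theorem 1.2, since $K$ has non-constant maps into the real line. In Theorem 1.1 one cannot ask for a copy of the original remainder: by Theorem 1.4, some perfect image of $K_\omega$ contains no $3$-cell. Nor can one ask that the map be injective on a smaller remainder of $l_2$. The space built in Section 5 projects perfectly onto $K_\omega$, and this projection is injective on no compact set of positive dimension.

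\subsection{A question.}
Every non-one-point continuous image of $K_\omega$ contains an arc. So the bound two in Theorem 1.4 cannot be lowered to zero, in contrast with Theorem 1.3. We have not been able to settle the remaining case. Does every non-one-point closed image of $K_\omega$ contain a two-dimensional compactum?

\begin{thebibliography}{RSW}

\bibitem[BP]{BP} C.~Bessaga and A.~Pe\l czy\'nski, \emph{Selected Topics in Infinite-Dimensional Topology}, PWN, Warszawa, 1975.

\bibitem[Bi]{Bi} R.~H.~Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. 71 (1951), 267--273.

\bibitem[DW]{DW} R.~J.~Daverman and J.~J.~Walsh, \emph{\v{C}ech homology characterizations of infinite dimensional manifolds}, Amer. J. Math. 103 (1981), 411--435.

\bibitem[Do]{Do} A.~Dold, \emph{The fixed point transfer of fibre-preserving maps}, Math. Z. 148 (1976), 215--244.

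\bibitem[E1]{E1} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem[E2]{E2} R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem[EP]{EP} R.~Engelking and R.~Pol, \emph{Compactifications of countable-dimensional and strongly countable-dimensional spaces}, Proc. Amer. Math. Soc. 104 (1988), 985--987.

\bibitem[F]{F} S.~Ferry, \emph{Homotoping $\eps$-maps to homeomorphisms}, Amer. J. Math. 101 (1979), 567--582.

\bibitem[He]{He} D.~W.~Henderson, \emph{An infinite-dimensional compactum with no positive-dimensional compact subsets---a simpler construction}, Amer. J. Math. 89 (1967), 105--121.

\bibitem[HW]{HW} J.~P.~Henderson and J.~J.~Walsh, \emph{Examples of cell-like decompositions of the infinite-dimensional manifolds $\sigma$ and $\Sigma$}, Topology Appl. 16 (1983), 143--154.

\bibitem[Ke]{Ke} J.~L.~Kelley, \emph{Hyperspaces of a continuum}, Trans. Amer. Math. Soc. 52 (1942), 22--36.

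\bibitem[La]{La} N.~La\v{s}nev, \emph{Continuous decompositions and closed mappings of metric spaces}, Soviet Math. Dokl. 6 (1965), 1504--1506.

\bibitem[LS]{LS} M.~Levin and Y.~Sternfeld, \emph{The space of subcontinua of a $2$-dimensional continuum is infinite dimensional}, Proc. Amer. Math. Soc. 125 (1997), 2771--2775.

\bibitem[vM]{vM} J.~van Mill, \emph{A boundary set for the Hilbert cube containing no arcs}, Fund. Math. 118 (1983), 93--102.

\bibitem[PP]{PP} E.~Pol and R.~Pol, \emph{On closed mappings of $\sigma$-compact spaces and dimension}, Proc. Amer. Math. Soc. 147 (2019), 5009--5017. Numbering follows arXiv:1706.04398.

\bibitem[RSW]{RSW} L.~R.~Rubin, R.~M.~Schori and J.~J.~Walsh, \emph{New dimension-theory techniques for constructing infinite-dimensional examples}, General Topology Appl. 10 (1979), 93--102.

\bibitem[T]{T} H.~Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262.

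\bibitem[U]{U} V.~V.~Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl. 85 (1998), 351--374.

\end{thebibliography}

\end{document}
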